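\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\def\im{{\rm i}}

\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the asymptotic stability of solitons in the cubic NLS equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cuccagna and Pelinovsky on the asymptotic stability of the solitons of the cubic NLS (nonlinear Schr\"odinger) equation, for perturbations in $L^{2,s}(\R)$ with $s\in(1/2,1]$ and with the rate $|t|^{-1/2}$. Inverse scattering and steepest descent are replaced by one local conservation law, averaged over an interval of length comparable to $\sqrt t$.
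\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of solutions of the focusing cubic NLS equation on the line,
\begin{equation}\label{eq:nls}
\im u_t+u_{xx}+2|u|^2u=0,\qquad u(0)=u_0 .
\end{equation}
Solutions are understood in the sense of the following theorem of Tsutsumi \cite{Ts}.

\begin{theorem}\label{th:L2}
For each $u_0\in L^2(\R)$, the Duhamel form of \eqref{eq:nls} has exactly one solution $u\in C(\R,L^2(\R))\cap L^4_{loc}(\R,L^\infty(\R))$. The norm $\|u(t)\|_{L^2}$ is constant, and for each $t$ the map $u_0\mapsto u(t)$ is continuous in $L^2(\R)$.
\end{theorem}

\begin{remark}
The solitons of \eqref{eq:nls} are the solutions $\varphi_{\omega,\gamma,v}(t,x-x_0)$, where $\omega>0$, $\gamma,v,x_0\in\R$ and
\begin{equation}\label{eq:soliton}
\varphi_{\omega,\gamma,v}(t,x):=\omega e^{\im vx+\im(\omega^2-v^2)t+\im\gamma}\sech(\omega(x-2vt)).
\end{equation}
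\end{remark}

\noindent{\em Notations:} we put $\langle x\rangle=\sqrt{1+x^2}$ and
\[
\|f\|_{s,y}:=\|\langle x-y\rangle^sf\|_{L^2_x(\R)},\qquad \|f\|_{L^{2,s}}:=\|f\|_{s,0}.
\]
The Fourier transform $\widehat f$ is unitary, $H^s$ and $\dot H^s$ are the usual Sobolev spaces on $\R$, and $H^\infty=\bigcap_kH^k$. The constants implicit in $\lesssim$, in $O(\cdot)$ and in the word ``small'' depend only on $s$. In particular they do not depend on the center $y$ of the weight.

We prove the following result, which is due to Cuccagna and Pelinovsky \cite[Theorem 1.3]{CP}.

\begin{theorem}\label{th:main}
Let $s\in(1/2,1]$, $\omega_0>0$ and $\gamma_0,v_0,x_0\in\R$. There are $\varepsilon_0,C>0$, depending only on $(s,\omega_0,v_0)$, with the following property. If
\begin{equation}\label{eq:main0}
\epsilon:=\|u_0-\varphi_{\omega_0,\gamma_0,v_0}(0,\cdot-x_0)\|_{L^{2,s}}<\varepsilon_0,
\end{equation}
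then there are parameters with
\begin{equation}\label{eq:main1}
|(\omega_1,\gamma_\pm,v_1,x_\pm)-(\omega_0,\gamma_0,v_0,x_0)|\le C\epsilon
\end{equation}
such that the solution of \eqref{eq:nls} satisfies, for $\pm t\ge T:=1+x_0^2$,
\begin{equation}\label{eq:main2}
\|u(t,\cdot)-\varphi_{\omega_1,\gamma_\pm,v_1}(t,\cdot-x_\pm)\|_{L^\infty}\le C\epsilon|t|^{-\frac12}.
\end{equation}
More precisely, for all $\pm t>0$ the left hand side of \eqref{eq:main2} is at most
\begin{equation}\label{eq:main3}
C\epsilon|t|^{-\frac12}+C\epsilon^2|x_0|\,|t|^{-1}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:x0}
In \cite{CP} the time $T$ is also written as a function of $(\omega_0,v_0)$ alone. Theorem \ref{th:main} gives this when the weight is centered at the soliton, which is the case $x_0=0$ up to a translation. When the weight stays at the origin, $\varepsilon_0$, $C$ and $T$ cannot all be independent of $x_0$, as we show in Lemma \ref{lem:x0}. Also, the formula for the soliton in \cite{CP} has $e^{\im vx}$ where \eqref{eq:soliton} gives $e^{\im v(x-x_0)}$. This relabels $\gamma$ as $\gamma-vx_0$ and affects only the constant in \eqref{eq:main1}, by a factor of order $\langle x_0\rangle$.
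\end{remark}

The proof in \cite{CP} writes $u$ as the B\"acklund transform of a small solution $q$, following Deift and Park \cite{DP}. It then studies $q$ and its Jost functions through a Riemann--Hilbert problem. This requires the mapping properties of the direct and inverse scattering transforms, a model problem solved by parabolic cylinder functions, and the $\overline\partial$ version \cite{DM} of the steepest descent method \cite{DZ}. Saalmann \cite{Sa} and Borghese, Jenkins and McLaughlin \cite{BJM} treat several solitons, also by the $\overline\partial$ method. Li and L\"uhrmann \cite{LL} avoid integrability altogether, for even perturbations in $H^1\cap L^{2,1}$ and without obtaining a limit for the phase of the soliton.

The closest work to ours is that of Mizumachi and Pelinovsky \cite{MP}. They prove orbital stability in $L^2$ by removing the soliton at $t=0$ and restoring it at later times with two Jost solutions; see also \cite{KT}. They also suggested combining this scheme with the decay theorem of Hayashi and Naumkin \cite{HN} for small solutions, and we carry out that suggestion. Related strategies are used by Koch and Yu \cite{KY} for the sine--Gordon kink and by Holmer and Zhang \cite{HZ} for dark solitons.

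Two ingredients have to be added to \cite{MP,HN}. The first is that removing the soliton leaves a datum which is small in the weighted norm. In Lemma \ref{lem:remove} this follows, together with the existence of the eigenvalue, from a single contraction argument.

The second and main ingredient is the convergence of the position and the phase of the soliton at the rate $t^{-1/2}$. Both are read from the logarithm $A$ of a component of a Jost function, whose derivative $A_x$ is the classical conserved density of Zakharov and Shabat \cite{ZS}; see \cite{HKV} for analytic uses of related local conservation laws. The flux $A_t$ is quadratic in $q$, so the decay of $q$ alone does not make it integrable in time. It also contains $q_x$, which we do not control. We therefore average $A$ over $|x|\le\sqrt t$, the scale of the wave packets of Ifrim and Tataru \cite{IT}. This changes $A$ by $O(\epsilon^2t^{-1/2})$. The averaged flux is bounded through the scale invariant $\dot H^{1/2}$ norm of a localization of $q$, and is $O(\epsilon^2t^{-3/2})$. This is Proposition \ref{prop:key}.

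Besides Theorem \ref{th:L2}, we use two standard facts about the Cauchy problem, see \cite{Ca,HNT}. One is persistence of regularity: if $u_0\in H^\infty$ then $u\in C^\infty(\R,H^k)$ for every $k$, and if $u_0$ is in the Schwartz space $\mathcal S$ then $u\in C^\infty(\R,\mathcal S)$. The other is the Strichartz estimate
\begin{equation}\label{eq:str}
\|u\|_{L^4([0,\tau],L^\infty)}\lesssim\|u(0)\|_{L^2}+\|\im u_t+u_{xx}\|_{L^1([0,\tau],L^2)} .
\end{equation}
No result from \cite{CP}, \cite{MP} or scattering theory is assumed.

In Section \ref{sec:back} we add and remove a soliton. Section \ref{sec:rad} treats small solutions and their Jost functions for large times. In Section \ref{sec:proof} we deduce Theorem \ref{th:main}.

\section{The Lax Pair and the B\"acklund Transformation}\label{sec:back}

Let $q$ be the solution of the NLS equation with datum $q_0\in H^\infty$. We need its Lax pair at only one value of the spectral parameter:
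\begin{equation}\label{eq:lax}
\psi_x=U(q)\psi,\qquad \psi_t=V(q)\psi,
\end{equation}
where
\[
U(q):=\begin{pmatrix}\frac12&q\\-\overline q&-\frac12\end{pmatrix},\qquad
V(q):=\im\begin{pmatrix}\frac12+|q|^2&q_x+q\\ \overline q_x-\overline q&-\frac12-|q|^2\end{pmatrix}.
\]
The NLS equation for $q$ is the identity $U_t-V_x+[U,V]=0$. Hence, if $\psi$ solves the second equation in \eqref{eq:lax}, so does $\psi_x-U\psi$. It follows that every solution of
\begin{equation}\label{eq:lax0}
\psi_0'=U(q_0)\psi_0
\end{equation}
extends to a unique smooth solution $\psi$ of \eqref{eq:lax} on $\R^2$ with $\psi(0,\cdot)=\psi_0$. Such a solution is determined by its value at any one point. In particular it vanishes nowhere, unless it is identically zero.

For $\psi\in\C^2\setminus\{0\}$ we define
\[
\Phi(\psi):=\frac{2\psi_1\overline\psi_2}{|\psi_1|^2+|\psi_2|^2}.
\]
We have $|\Phi|\le1$ and $\Phi(c\psi)=\Phi(\psi)$ for $c\in\C\setminus\{0\}$. As $\Phi$ is Lipschitz on the unit sphere,
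\begin{equation}\label{eq:Philip}
|\Phi(\widetilde\psi)-\Phi(\psi)|\lesssim|\widetilde\psi-\psi|/|\psi| .
\end{equation}
The next lemma is the classical B\"acklund transformation, in the form used in \cite{MP}.

\begin{lemma}\label{lem:add}
Let $q_0\in H^\infty$ and let $\psi$ be a nonzero solution of \eqref{eq:lax}. Then $u:=q+\Phi(\psi)$ is the solution given by Theorem \ref{th:L2} for the datum $q_0+\Phi(\psi_0)$.
\end{lemma}

\begin{proof}
Put $B=\Phi(\psi)$ and $S=(|\psi_1|^2-|\psi_2|^2)/|\psi|^2$, so that $S^2+|B|^2=1$. The first equation in \eqref{eq:lax} gives
\begin{equation}\label{eq:BS}
B_x=-S(B+2q),\qquad S_x=|B|^2+q\overline B+\overline qB=|u|^2-|q|^2 .
\end{equation}
From \eqref{eq:BS} and from the second equation in \eqref{eq:lax} we get, respectively,
\begin{align*}
B_{xx}&=-2Sq_x+(1-2|B|^2-q\overline B-\overline qB)(B+2q),\\
\im B_t&=2Sq_x-(B+2q)-2|q|^2B+q|B|^2-\overline qB^2 .
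\end{align*}
The sum is $\im B_t+B_{xx}=2|q|^2q-2|u|^2u$. So $u$ is a smooth solution of the NLS equation.

We have $|u|\le|q|+1$, and integrating $S_x$ gives $\|u(t)\|_{L^2}^2\le\|q_0\|_{L^2}^2+2$. Thus $u$ is weakly continuous in $L^2$ and $|u|^2u\in L^\infty_{loc}(\R,L^2)$. Therefore $u$ satisfies Duhamel's formula and lies in the uniqueness class of Theorem \ref{th:L2}.
\end{proof}

For $q=0$ and $\psi=(e^{(x+\im t)/2},e^{-(x+\im t)/2})^T$ we obtain the soliton $e^{\im t}\sech x$. We now show that nearby data arise from a small $q_0$, after a dilation and a Galilean boost. We will use the bound
\begin{equation}\label{eq:conv}
\|e^{-|\cdot|}*F\|_{L^\infty}+\|e^{-|\cdot|}*F\|_{s,y}\lesssim\|F\|_{s,y},
\end{equation}
which follows from Young's inequality and $\langle x-y\rangle\le2\langle x-x'\rangle\langle x'-y\rangle$.

\begin{lemma}\label{lem:remove}
Let $u_0=\sech+h$, where $h\in C_0^\infty(\R)$ and $\epsilon:=\|h\|_{s,y}$ is small. Then there are $\omega>0$, $v\in\R$, $q_0\in H^\infty$ and a solution $\psi_0$ of \eqref{eq:lax0} such that
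\begin{gather}
u_0(x)=\omega e^{\im vx}\big(q_0+\Phi(\psi_0)\big)(\omega x),\label{eq:rem1}\\
|\omega-1|+|v|+\|q_0\|_{s,\omega y}+|\psi_0(0)-(1,1)^T|\lesssim\epsilon .\label{eq:rem2}
\end{gather}
\end{lemma}

\begin{proof}
We look for $\lambda\in\C$ and $\chi:\R\to\C^2\setminus\{0\}$ such that
\begin{equation}\label{eq:chi}
\chi_1'\chi_2-\chi_1\chi_2'=-(1+\lambda)\chi_1\chi_2+u_0\chi_2^2+\overline u_0\chi_1^2 .
\end{equation}
This is the Zakharov--Shabat spectral problem for $u_0$, written for the direction of the eigenfunction. We make the ansatz
\[
\chi=\begin{pmatrix}e^{x/2}\\ e^{-x/2}\end{pmatrix}+g(x)\begin{pmatrix}-e^{-x/2}\\ e^{x/2}\end{pmatrix},
\qquad\text{so that}\quad|\chi|^2=2(1+|g|^2)\cosh x .
\]
The left hand side of \eqref{eq:chi} is then $1+g^2-2g'\cosh x$, while $\chi_1\chi_2=1-g^2+2g\sinh x$ and $\chi_1^2+\chi_2^2=2(1+g^2)\cosh x$. So \eqref{eq:chi} becomes
\begin{equation}\label{eq:g}
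g'-g\tanh x-\tfrac\lambda2\sech x=N(g,\lambda),
\end{equation}
where
\[
N(g,\lambda):=\lambda g\tanh x-\big(1+\tfrac\lambda2\big)g^2\sech x-\frac{h\chi_2^2+\overline h\chi_1^2}{2\cosh x}.
\]
With a given function $F$ on the right hand side, \eqref{eq:g} is solved by
\[
\lambda_F:=-\int_\R F\sech x\,dx,\qquad
g_F(x):=\cosh x\int_{\pm\infty}^x\big(F(x')+\tfrac{\lambda_F}2\sech x'\big)\sech x'\,dx' .
\]
The two signs give the same $g_F$, because $\int_\R\sech^2=2$. Choosing the sign of $x$, we find
\[
|\lambda_F|\sech\le4e^{-|\cdot|}*|F|,\qquad |g_F|\le2e^{-|\cdot|}*\big|F+\tfrac{\lambda_F}2\sech\big| .
\]
Hence, by \eqref{eq:conv},
\begin{equation}\label{eq:lin}
|\lambda_F|+\|\lambda_F\sech\|_{s,y}+\|g_F\|_{L^\infty}+\|g_F\|_{s,y}\lesssim\|F\|_{s,y}.
\end{equation}
Now $|N(0,0)|\le|h|$, and $N(g,\lambda)-N(0,0)$ is a polynomial in $(g,\lambda,h,\overline h)$ with bounded coefficients, whose monomials contain $g$ and have degree at least two. By \eqref{eq:lin}, the map $F\mapsto N(g_F,\lambda_F)$ has Lipschitz constant $O(\epsilon)$ on the ball $\|F\|_{s,y}\le2\epsilon$, and so maps this ball into itself. Its fixed point gives a solution $(g,\lambda)$ of \eqref{eq:g} for which the left hand side of \eqref{eq:lin} is $O(\epsilon)$. By \eqref{eq:g} and induction, $g\in H^\infty$.

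Write $1+\lambda=\omega-\im v$ and set $p:=u_0-\omega\Phi(\chi)$. Explicitly,
\[
p=h-(\omega-1)\sech x-\omega\,\frac{\overline ge^x-ge^{-x}-2|g|^2}{(1+|g|^2)\cosh x},
\]
so $p\in H^\infty$ and $\|p\|_{s,y}\lesssim\epsilon$. Since $\Phi(\chi)\chi_2^2+\overline{\Phi(\chi)}\chi_1^2=2\chi_1\chi_2$, equation \eqref{eq:chi} reads
\[
\chi_1'\chi_2-\chi_1\chi_2'=(\omega+\im v)\chi_1\chi_2+p\chi_2^2+\overline p\chi_1^2 .
\]
Define $q_0$ and $\eta$ by
\[
q_0(\omega x)=\omega^{-1}e^{-\im vx}p(x),\qquad
\eta(\omega x)=\big(e^{-\im vx/2}\chi_1(x),\,e^{\im vx/2}\chi_2(x)\big)^T .
\]
Then $\eta_1'\eta_2-\eta_1\eta_2'=\eta_1\eta_2+q_0\eta_2^2+\overline q_0\eta_1^2$, that is, $\det[\eta'-U(q_0)\eta,\eta]=0$. So $\eta'-U(q_0)\eta=\kappa\eta$ for a smooth scalar function $\kappa$, and $\psi_0:=e^{-\int_0^x\kappa}\eta$ solves \eqref{eq:lax0}. Finally $\Phi(\psi_0)(\omega x)=e^{-\im vx}\Phi(\chi)(x)$ and $\psi_0(0)=(1-g(0),1+g(0))^T$, which gives \eqref{eq:rem1} and \eqref{eq:rem2}.
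\end{proof}

\section{Dispersion for small solutions}\label{sec:rad}

We fix a real function $\theta\in C_0^\infty(-1,1)$ with $\|\theta\|_{L^2}=1$, and we set
\[
\Theta(t,x):=t^{-\frac14}\theta(x/\sqrt t),\qquad\text{so that}\quad
\|\Theta(t)\|_{L^2}=1,\quad\|\Theta_x(t)\|_{L^2}\lesssim t^{-\frac12}.
\]

\begin{theorem}\label{th:rad}
Let $s\in(1/2,1]$ and let $\|q_0\|_{L^{2,s}}\le\epsilon$ with $\epsilon>0$ small. Then the solution $q$ of the NLS equation with datum $q_0$ satisfies
\begin{align}
\|q(t)\|_{L^\infty}&\lesssim\epsilon t^{-\frac12}\quad\text{for }t>0,\label{eq:rad1}\\
\|\Theta(t)q(t)\|_{\dot H^{1/2}}&\lesssim\epsilon t^{-\frac34}\quad\text{for }t\ge1.\label{eq:rad2}
\end{align}
\end{theorem}

\begin{remark}
The bound \eqref{eq:rad1} is in \cite{HN} for data in $H^s\cap L^{2,s}$. It is in \cite{IT} for data in $L^{2,1}$, with a remark that it extends to $s>1/2$. The proof below is the argument of \cite{HN}. We include it because we need data without regularity, as well as \eqref{eq:rad2}.
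\end{remark}

\subsection{Proof of Theorem \ref{th:rad}}

Both bounds survive $L^2$ limits, so by Theorem \ref{th:L2} we may assume $q_0\in\mathcal S$. Put $\sigma:=(2s-1)/4>0$. We use two elementary inequalities:
\begin{gather}
\|FG\|_{\dot H^s}\lesssim\|F\|_{L^\infty}\|G\|_{\dot H^s}+\|G\|_{L^\infty}\|F\|_{\dot H^s},\label{eq:leib}\\
\|(e^{\im\partial^2/t}-1)F\|_{L^\infty}\lesssim\int_\R\min(1,k^2/t)|\widehat F(k)|\,dk\lesssim t^{-\sigma}\|F\|_{\dot H^s}.\label{eq:free}
\end{gather}
The first is the product rule if $s=1$. If $s<1$, it holds because $\|F\|_{\dot H^s}^2$ is a multiple of $\iint|F(x)-F(x')|^2|x-x'|^{-1-2s}dx\,dx'$. The second follows from the Cauchy--Schwarz inequality.

For $t>0$ define $w(t,\xi)$ and $f(t,\xi)$ by
\[
q(t,x)=t^{-\frac12}e^{\im x^2/4t}w(t,x/t),\qquad f(t)=e^{\im\partial_\xi^2/t}w(t).
\]
Then $\im w_t+t^{-2}w_{\xi\xi}+2t^{-1}|w|^2w=0$, or equivalently
\begin{equation}\label{eq:f}
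f_t=2\im t^{-1}e^{\im\partial_\xi^2/t}(|w|^2w).
\end{equation}
By the formula for the free propagator, $f(t,\xi)$ is the Fourier transform of $(2\im)^{-1/2}e^{-\im t\partial_x^2}q(t)$ evaluated at $\xi/2$. So $X(t):=\|f(t)\|_{H^s}=\|w(t)\|_{H^s}$ extends continuously to $t=0$, with $X(0)\lesssim\epsilon$. By \eqref{eq:leib}, \eqref{eq:f} and Gronwall's inequality,
\begin{equation}\label{eq:X}
X(t)\lesssim\epsilon\exp\Big(C\int_0^t\|q(\tau)\|_{L^\infty}^2\,d\tau\Big).
\end{equation}
For $\tau\le1$, \eqref{eq:str} and the conservation of the $L^2$ norm show that $Y(\tau):=\|q\|_{L^4([0,\tau],L^\infty)}$ obeys $Y\lesssim\epsilon(1+Y^2)$. By continuity $Y(1)\lesssim\epsilon$. Hence, by \eqref{eq:X} and Sobolev's embedding,
\[
\|w(t)\|_{L^\infty}+\|f(t)\|_{L^\infty}\lesssim X(t)\lesssim\epsilon\quad\text{for }0<t\le1 .
\]

Suppose that $\|w(t)\|_{L^\infty}\le\sqrt\epsilon$ on an interval $[1,t_*]$. On this interval \eqref{eq:X} gives $X(t)\lesssim\epsilon t^{C\epsilon}\le\epsilon t^{\sigma/2}$. By \eqref{eq:f},
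\[
f_t-2\im t^{-1}|w|^2f=2\im t^{-1}\Big[(e^{\im\partial_\xi^2/t}-1)(|w|^2w)-|w|^2(e^{\im\partial_\xi^2/t}-1)w\Big].
\]
By \eqref{eq:leib} and \eqref{eq:free}, the right hand side is $O(t^{-1-\sigma}\|w\|_{L^\infty}^2X)=O(\epsilon^2t^{-1-\sigma/2})$, which is integrable in time. The term $2\im t^{-1}|w|^2f$ does not change $|f|$, so $\|f(t)\|_{L^\infty}\lesssim\epsilon$. Using \eqref{eq:free} once more, we obtain
\begin{equation}\label{eq:w}
\|w(t)\|_{L^\infty}+t^{-\sigma}\|w(t)\|_{\dot H^s}\lesssim\epsilon
\end{equation}
on $[1,t_*]$. For small $\epsilon$ this improves the assumption, so \eqref{eq:w} holds for all $t\ge1$ by continuity. This proves \eqref{eq:rad1}.

For \eqref{eq:rad2}, put $W(\zeta)=w(t,\zeta/\sqrt t)$ and $\widetilde\theta(\zeta)=e^{\im\zeta^2/4}\theta(\zeta)$, so that
\[
(\Theta q)(t,x)=t^{-\frac34}(\widetilde\theta W)(x/\sqrt t).
\]
The bound \eqref{eq:w} says exactly that $\|W\|_{L^\infty}+\|W\|_{\dot H^s}\lesssim\epsilon$. So $\|\widetilde\theta W\|_{\dot H^{1/2}}\le\|\widetilde\theta W\|_{H^s}\lesssim\epsilon$ by \eqref{eq:leib}. Since the $\dot H^{1/2}$ norm is invariant under dilations, \eqref{eq:rad2} follows. \qed

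\subsection{The Jost solution for large times}

Let $K(x):=e^{-x}\mathbf 1_{x>0}$ be the kernel of $(1+\partial_x)^{-1}$.

\begin{lemma}\label{lem:jost}
Let $q_0\in H^\infty$ with $\|q_0\|_{L^2}\le\epsilon\le1/2$. Then \eqref{eq:lax} has a solution
\[
\psi^+=e^{\frac{x+\im t}2+A}\begin{pmatrix}1\\ \rho\end{pmatrix},\qquad A(t,x)=\int_{-\infty}^x(q\rho)(t,x')\,dx',
\]
where $A$ and $\rho$ are smooth, $|\rho|\le2K*|q|$ and $|A|\le2\epsilon^2$. Moreover,
\begin{gather}
\rho_x+\rho=-\overline q-q\rho^2,\label{eq:ric}\\
A_t=\im\big(|q|^2+(q_x+q)\rho\big)=\im\big(q_x\rho-q\rho_x-q^2\rho^2\big).\label{eq:flux}
\end{gather}
\end{lemma}

\begin{proof}
For each $t$ we have $\|K*|q|\|_{L^\infty}\le\epsilon/\sqrt2$. So $\rho\mapsto-K*(\overline q+q\rho^2)$ is a contraction of the unit ball of $L^\infty(\R)$. Its fixed point solves \eqref{eq:ric} and satisfies $|\rho|\le2K*|q|$. In particular $\rho\to0$ as $|x|\to\infty$, and $|A|\le\|q\|_{L^2}\|\rho\|_{L^2}\le2\epsilon^2$. By \eqref{eq:ric}, $\psi^+$ solves the first equation in \eqref{eq:lax} for each $t$.

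Let $\psi$ be the solution of both equations with $\psi(0,\cdot)=\psi^+(0,\cdot)$. As $x\to-\infty$ we have $V(q)\to{\rm diag}(\im/2,-\im/2)$ locally uniformly in $t$, and so $e^{-x/2}\psi(t,x)\to(e^{\im t/2},0)^T$. The same limit holds for $\psi^+$. The Wronskian $\det[\psi,\psi^+]$ is independent of $x$ and tends to zero at $-\infty$. So the two solutions are proportional for each $t$, and the common limit shows that they are equal. It follows that $A$ and $\rho$ are smooth. The first row of $\psi^+_t=V(q)\psi^+$ is the first equality in \eqref{eq:flux}, and \eqref{eq:ric} gives the second.
\end{proof}

The following estimate takes the place of the steepest descent analysis.

\begin{proposition}\label{prop:key}
Let $q_0\in H^\infty$ and $\|q_0\|_{s,y}\le\epsilon$ with $\epsilon$ small. Then there is $A_\infty\in\C$ with $|A_\infty|\le2\epsilon^2$ such that
\begin{equation}\label{eq:key}
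|A(t,x)-A_\infty|\lesssim\epsilon^2\Big(\frac1{\sqrt t}+\frac{|x-y|}t\Big)\quad\text{for all }t>0,\ x\in\R .
\end{equation}
\end{proposition}

\begin{proof}
By translation we take $y=0$. Since $|A|\le2\epsilon^2$, it is enough to consider $t\ge1$. By \eqref{eq:rad1},
\begin{equation}\label{eq:qrho}
|q|+|\rho|\lesssim\epsilon t^{-\frac12},\qquad|A_x|=|q\rho|\lesssim\epsilon^2t^{-1}.
\end{equation}
Consider the average
\[
a(t):=\int_\R\Theta^2A\,dx=\int_\R\theta(\zeta)^2A(t,\zeta\sqrt t)\,d\zeta .
\]
We have $|a|\le2\epsilon^2$ and, by \eqref{eq:qrho}, $|A(t,x)-a(t)|\lesssim\epsilon^2(\sqrt t+|x|)/t$. So it suffices to show that $|a'(t)|\lesssim\epsilon^2t^{-3/2}$, and to take $A_\infty=\lim_{t\to\infty}a(t)$.

Put $P=\Theta q$ and $G=\Theta\rho$. Then $\Theta^2(q_x\rho-q\rho_x)=P_xG-PG_x$. By \eqref{eq:flux}, \eqref{eq:qrho} and an integration by parts,
\[
a'(t)=\int_\R\Theta^2\Big(A_t+\frac x{2t}A_x\Big)dx=-2\im\int_\R PG_x\,dx+O(\epsilon^2t^{-\frac32}).
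\]
Multiplying \eqref{eq:ric} by $\Theta$, we get
\[
G_x+G=-\overline P+R,\qquad R:=\Theta_x\rho-\Theta q\rho^2 ,
\]
and \eqref{eq:qrho} gives $\|P\|_{L^2}\lesssim\epsilon t^{-1/2}$ and $\|R\|_{L^2}\lesssim\epsilon t^{-1}$. Thus $G_x$ is obtained from $R-\overline P$ by the Fourier multiplier $\im k/(1+\im k)$, whose modulus is at most $\min(1,|k|)$. By Plancherel's theorem and \eqref{eq:rad2},
\[
\Big|\int_\R PG_x\,dx\Big|\le\|P\|_{\dot H^{1/2}}^2+\|P\|_{L^2}\|R\|_{L^2}\lesssim\epsilon^2t^{-\frac32}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $q_0$ be as in Proposition \ref{prop:key}. If $\phi$ solves \eqref{eq:lax} for the reflected solution $q(t,-x)$, then $(\overline\phi_2,\overline\phi_1)^T(t,-x)$ solves \eqref{eq:lax} for $q$. Applying Lemma \ref{lem:jost} and Proposition \ref{prop:key} to the reflected solution, we therefore get a second solution
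\[
\psi^-=e^{-\frac{x+\im t}2+\widetilde A}\begin{pmatrix}\widetilde\rho\\1\end{pmatrix},\qquad
|\widetilde\rho|\le2e^{-|\cdot|}*|q|,\qquad|\widetilde A|\le2\epsilon^2,
\]
and $\widetilde A$ satisfies \eqref{eq:key} with some limit $\widetilde A_\infty$, $|\widetilde A_\infty|\le2\epsilon^2$. For $c_\pm\in\C\setminus\{0\}$ we have
\[
c_+\psi^++c_-\psi^-=\begin{pmatrix}1&\widetilde\rho\\ \rho&1\end{pmatrix}
\begin{pmatrix}c_+e^{(x+\im t)/2+A}\\ c_-e^{-(x+\im t)/2+\widetilde A}\end{pmatrix}.
\]
Hence \eqref{eq:Philip} gives the pointwise bound
\begin{equation}\label{eq:rep}
|\Phi(c_+\psi^++c_-\psi^-)-\Lambda(Z)|\lesssim e^{-|\cdot|}*|q|,\qquad
Z:=x+\im t+\log\frac{c_+}{c_-}+A-\widetilde A,
\end{equation}
where
\[
\Lambda(z):=\Phi\big((e^z,1)^T\big)=e^{\im\Im z}\sech(\Re z),\qquad|\nabla\Lambda(z)|\lesssim e^{-|\Re z|}.
\]
For a constant $z$, the function $\Lambda(x+\im t+z)$ is the soliton $\varphi_{1,\Im z,0}(t,x+\Re z)$.

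\begin{lemma}\label{lem:asym}
Let $q_0\in H^\infty$, let $\psi_0$ solve \eqref{eq:lax0}, and let $\|q_0\|_{s,y}+|\psi_0(0)-(1,1)^T|\le\epsilon$ with $\epsilon$ small. Then there are $z_\pm=O(\epsilon)$ such that the solution $u$ with datum $q_0+\Phi(\psi_0)$ satisfies
\[
|u(t,x)-\Lambda(x+\im t+z_\pm)|\lesssim\epsilon|t|^{-\frac12}+\epsilon^2|y|\,|t|^{-1}\quad\text{for all }\pm t>0,\ x\in\R .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:add}, $u=q+\Phi(\psi)$. At $(t,x)=(0,0)$ the vectors $\psi$, $\psi^+$ and $\psi^-$ are within $O(\epsilon)$ of $(1,1)^T$, $(1,0)^T$ and $(0,1)^T$. So $\psi=c_+\psi^++c_-\psi^-$ with $c_\pm=1+O(\epsilon)$. Put
\[
z_+:=\log(c_+/c_-)+A_\infty-\widetilde A_\infty=O(\epsilon).
\]
For $t>0$, \eqref{eq:rad1} and \eqref{eq:rep} give $|u-\Lambda(Z)|\lesssim\epsilon t^{-1/2}$. Both $Z$ and $x+\im t+z_+$ have real part $x+O(\epsilon)$. Hence, by \eqref{eq:key},
\[
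|\Lambda(Z)-\Lambda(x+\im t+z_+)|\lesssim\epsilon^2e^{-|x|}\min\Big(1,\frac1{\sqrt t}+\frac{|x|+|y|}t\Big)
\lesssim\epsilon^2\Big(\frac1{\sqrt t}+\frac{|y|}t\Big).
\]
This proves the claim for $t>0$. The solution $\overline u(-t,x)$ has datum $\overline q_0+\Phi(\overline\psi_0)$, and the pair $(\overline q_0,\overline\psi_0)$ satisfies the same hypotheses. Since $\overline{\Lambda(z)}=\Lambda(\overline z)$, the claim for $t<0$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The substitution
\begin{equation}\label{eq:sym}
u(t,x)=\omega e^{\im v(x-b)-\im v^2t+\im\gamma}\,\widetilde u\big(\omega^2t,\omega(x-b-2vt)\big)
\end{equation}
maps solutions $\widetilde u$ to solutions $u$. It sends the soliton with parameters $(\omega',\gamma',v',x')$ to the soliton with parameters
\begin{equation}\label{eq:par}
(\omega\omega',\ \gamma+\gamma'+vx'/\omega,\ v+\omega v',\ b+x'/\omega).
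\end{equation}
We first use \eqref{eq:sym} with $(\omega,\gamma,v,b)=(\omega_0,\gamma_0,v_0,x_0)$. At the cost of constants depending on $(\omega_0,v_0)$, this reduces the problem to
\[
u_0=\sech+h,\qquad\epsilon=\|h\|_{s,y},\qquad y=-\omega_0x_0 .
\]
We must then find parameters $(\omega_1,\gamma_\pm,v_1,x_\pm)=(1,0,0,0)+O(\epsilon)$ such that
\begin{equation}\label{eq:goal}
\|u(t,\cdot)-\varphi_{\omega_1,\gamma_\pm,v_1}(t,\cdot-x_\pm)\|_{L^\infty}\lesssim\epsilon|t|^{-\frac12}+\epsilon^2|y|\,|t|^{-1}\quad\text{for }\pm t>0 .
\end{equation}

Suppose that $h\in C_0^\infty(\R)$, and let $\omega,v,q_0,\psi_0$ be given by Lemma \ref{lem:remove}. By \eqref{eq:rem1}, $u$ has the form \eqref{eq:sym} with $\gamma=b=0$ and $\widetilde u(0)=q_0+\Phi(\psi_0)$. By \eqref{eq:rem2}, Lemma \ref{lem:asym} applies to $\widetilde u$, with $O(\epsilon)$ in place of $\epsilon$ and $\omega y$ in place of $y$. Together with \eqref{eq:par}, it gives \eqref{eq:goal} with $(\omega_1,v_1)=(\omega,v)$ and $\gamma_\pm,x_\pm=O(\epsilon)$.

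For general $h$, choose $h_n\in C_0^\infty(\R)$ with $\|h_n-h\|_{s,y}\to0$. The constants above do not depend on $n$, so along a subsequence the parameters converge to a limit which is $(1,0,0,0)+O(\epsilon)$. For each $t$ the solitons then converge in $L^2$, and so do the solutions by Theorem \ref{th:L2}. A bound in $L^\infty$ is preserved by $L^2$ limits, so \eqref{eq:goal} holds for $h$.

This proves \eqref{eq:main1} and \eqref{eq:main3}. For $|t|\ge1+x_0^2$ the second term in \eqref{eq:main3} is at most the first, and \eqref{eq:main2} follows after doubling $C$.
\end{proof}

It remains to justify the claim about $x_0$ in Remark \ref{rem:x0}, which was not used above. Radiation starting near the origin displaces a distant soliton by a fixed amount, but it needs a long time to reach it.

\begin{lemma}\label{lem:x0}
Let $(\omega_0,\gamma_0,v_0)=(1,0,0)$. There are no constants $\varepsilon_0,C,T>0$ independent of $x_0$ such that \eqref{eq:main0} implies \eqref{eq:main2} for some soliton and all $t\ge T$.
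\end{lemma}

\begin{proof}
Suppose that such constants exist. Fix an even function $q_0\in C_0^\infty(-1,1)$ with $\delta:=\|q_0\|_{L^{2,s}}>0$ small. Then $q$ is even, so $\widetilde A(t,x)=\overline{A(t,-x)}$. By \eqref{eq:flux}, $A_t\to0$ as $x\to+\infty$ locally uniformly in $t$, so $\alpha:=A(t,+\infty)$ does not depend on $t$. By \eqref{eq:ric},
\[
\Re(q\rho)=-\frac{|\rho|^2}{1+|\rho|^2}-\frac12\partial_x\log(1+|\rho|^2),
\]
and $\rho(0,\cdot)\not\equiv0$. Hence $\Re\alpha<0$.

For $L\ge1$ consider the solution $u^L=q+\Phi(\psi^++e^{L+\alpha}\psi^-)$. For this solution \eqref{eq:rep} holds with
\[
Z=x-L+\im t+A(t,x)-\overline{A(t,-x)}-\alpha .
\]
At $t=0$ we have $Z=x-L$ for $x\ge1$, and $Z=x-L+O(\delta^2)$ for $x\le1$. Therefore
\[
|u^L(0,x)-\sech(x-L)|\lesssim|q_0(x)|+\delta e^{-|x|}.
\]
If $\delta$ is small enough, \eqref{eq:main0} thus holds with $x_0=L$ for every $L\ge1$.

For fixed $L$ and $t\to+\infty$, \eqref{eq:rad1} and \eqref{eq:key} give $|u^L(t,x)|\to\sech(x-L-\Re\alpha)$ for every $x$. So the soliton in \eqref{eq:main2} is at rest, and its modulus at $x=L$ is $\sech(\Re\alpha)$. For fixed $t$ and $L\to\infty$ we have instead $Z(t,L)\to\im t$, and so $|u^L(t,L)|\to1$. Hence \eqref{eq:main2} yields $1-\sech(\Re\alpha)\le C\varepsilon_0t^{-1/2}$ for all $t\ge T$. This contradicts $\Re\alpha<0$.
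\end{proof}

\end{document}
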